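\documentclass[nofootinbib, amsmath, amssymb]{revtex4}

\begin{document}

\title{Magnitude and sign of the quantum-gravitational corrections to the hydrogen atom and harmonic oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hydrogen spectrum of minimum-length deformed quantum mechanics is derived through second order in the minimum length, with a third-order remainder, for all levels and all deformation parameters $\beta,\beta'\ge0$. The $s$-levels contain a contact term whose coefficient has so far been fitted numerically or approximated. It is obtained here exactly, and at $\beta'=2\beta$ it more than doubles the commonly quoted ground-state shift. Space-time dimension reduction is then included in the same Hamiltonian, and the sign of the total correction is determined. For a small minimum length, the total shift in the Coulomb potential is negative for $s$-levels with $\beta'>2\beta$ and for the $2p$ level with $\beta=0$, and positive in every other case. For $\beta'\le2\beta$ it stays positive when the potential is modified according to Gauss's law. Non-perturbative bounds extend the positivity to moderately large minimum lengths, for the Coulomb problem with $\beta'\le2\beta$ and for the oscillator with any $\beta,\beta'$.
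\end{abstract}

\maketitle

\section{\textsf{Introduction}}

Much of quantum gravity (QG) phenomenology rests on the deformed commutation relations \cite{KMM,Kempf}
\begin{equation}\label{alg}
[\hat x_i,\hat p_j]=i\hbar\left(\delta_{ij}+\beta\hat p^2\delta_{ij}+\beta'\hat p_i\hat p_j\right),\qquad \beta,\beta'\ge0~,
\end{equation}
which imply the minimum length $\delta x_{min}=\hbar\sqrt{3\beta+\beta'}$. Their effect on the hydrogen atom was first computed by Brau \cite{Brau}, who took $\beta'=2\beta$ and truncated the algebra at first order. Benczik, Chang, Minic and Takeuchi \cite{BChMT} found the shift for general $\beta,\beta'$ and $\ell\ge1$. For $\ell=0$ their expansion diverges. They extracted a logarithm, but the accompanying constant could only be fitted to numerical data (see also the review \cite{review}). Stetsko and Tkachuk \cite{ST,Stetsko} proposed an analytic value, restricted to $\beta'\le2\beta$, on the basis of a shifted expansion. Still other $s$-wave spectra were reported in \cite{AY,BF}.

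A second QG effect is the reduction of space-time dimension at short distances \cite{AJLLR}. Maziashvili and Silagadze \cite{MS} modelled it by giving a system of size $l$ the spatial dimension $D=3-\varepsilon$, with
\begin{equation}\label{eps}
\varepsilon=\frac{(\delta x_{min}/l)^2}{\ln(l/\delta x_{min})}~.
\end{equation}
They found that this lowers the levels of the hydrogen atom and of the oscillator by an amount comparable, up to logarithms, with the minimum-length shift. They left open both the sign of the hydrogen shift under the exact algebra (\ref{alg}) and the sign of the sum of the two effects. Their calculation also omitted the change of the Coulomb law with dimension.

Here we settle both signs within that model. The main ingredient is the exact $s$-level formula (\ref{sshift}), (\ref{cexact}), which to our knowledge is new. Section II puts the problem in radial form. Section III turns the familiar semi-classical estimate into a lower bound on every level. In section IV the non-local inverse distance is replaced, with a controlled error, by an explicit smeared Coulomb potential. Section V derives the spectrum and compares it with earlier work. Section VI adds the dimension reduction and fixes the total sign, section VII does the same for the oscillator, and section VIII concludes.

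\section{\textsf{The distance operator}}

We set $\hbar=m=Ze^2=1$, so that the Bohr radius is $a=1$, the orbital radii are $a_n=n^2$, and the energy unit is $2E_R$. Let
\[
\xi=\sqrt{\beta+\beta'}~,\qquad \eta=\frac{\beta}{\beta+\beta'}~,\qquad \kappa=3\eta-1~,\qquad \delta x_{min}^2=(1+2\eta)\,\xi^2~.
\]
Thus $\beta'\le2\beta$ means $\kappa\ge0$. We also write $s=(D-1)/2$, $L^2=\ell(\ell+D-2)$, $\bar\ell=\ell-\varepsilon/2$ and $\bar n=n-\varepsilon/2$. Positive constants $C,C',c_0$ may depend on $n,\ell,\eta$, but never on $\xi$.

The algebra (\ref{alg}) is realized exactly by $\hat x_i=i[(1+\beta p^2)\partial/\partial p_i+\beta'p_ip_j\,\partial/\partial p_j]$. These operators are symmetric in the measure $(1+\xi^2p^2)^{-1-s(1-\eta)}d^Dp$. Put $\xi p=\tan\theta$ and $W=\cot\theta+\eta\tan\theta$. For a state of angular momentum $\ell$, the radial measure is proportional to $(\sin\theta\cos^{-\eta}\theta)^{2s}d\theta$, and $\sum_i|\hat x_i\Psi|^2$ becomes $\xi^2(|\partial_\theta\Psi|^2+L^2W^2|\Psi|^2)$. Absorbing the measure into the wave function, we find that $R^2=\sum_i\hat x_i^2$ equals $\xi^2A$, where on $0<\theta<\pi/2$
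\begin{equation}\label{A}
A=-\partial_\theta^2+sW'+(s^2+L^2)W^2=A_0+U~,\qquad A_0=-\partial_\theta^2+\frac{\bar\ell(\bar\ell+1)}{\theta^2}~,
\end{equation}
\begin{equation}\label{U}
U=sY'+(s^2+L^2)\left(Y^2+\frac{2Y}{\theta}\right),\qquad
Y=W-\frac1\theta=\sum_{j\ge1}\frac{2\zeta(2j)}{\pi^{2j}}\left[\eta(4^j-1)-1\right]\theta^{2j-1}~.
\end{equation}
The function $U$ is even, analytic for $|\theta|<\pi/2$, and bounded below. For non-integer $D$, Eq.~(\ref{A}) is the definition. We take the Friedrichs extension of $A$, whose eigenfunctions are those used in \cite{BChMT}, and $R$ is the positive square root of $R^2$.

In the variable $q=\theta/\xi$ the Hamiltonian is the form sum
\begin{equation}\label{H}
\hat{\mathcal H}=T(q)-\frac1R~,\qquad T(q)=\frac{\tan^2\xi q}{2\xi^2}~,\qquad R^2=r^2+\xi^2U(\xi q)~,\qquad r^2=-\partial_q^2+\frac{\bar\ell(\bar\ell+1)}{q^2}~.
\end{equation}
On the half-line $q>0$, a Hankel transform turns $r$ into the ordinary radial coordinate. In particular, $q^2/2M-1/r$ has the levels $-M/2\bar n^2$. Functions of $R$ are extended by zero to $q>\pi/2\xi$. We denote by $E_{n\ell}$ the $(n-\ell)$-th min-max level of (\ref{H}), and set $\delta E_{n\ell}=E_{n\ell}+1/2n^2$.

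For $D=3$ and $\ell=0$ one has $A=-\partial_\theta^2+\eta(\eta+1)\sec^2\theta-(1-\eta)^2$. The normalized eigenfunctions are $u_j\propto\cos^{1+\eta}\theta\;C^{1+\eta}_{2j+1}(\sin\theta)$, $j\ge0$ \cite{BChMT,ChMOT}. Their eigenvalues $\rho_j^2$, and the slopes that follow from the Gegenbauer norm, are
\begin{equation}\label{data}
\rho_j^2=N_j^2-(1-\eta)^2~,\qquad N_j=2j+2+\eta~,\qquad
w_j\equiv\frac\pi4\,u_j'(0)^2=2N_j\,\frac{\Gamma(j+\eta+2)\,\Gamma(j+\frac32)}{j!\;\Gamma(j+\eta+\frac32)}~.
\end{equation}
The lowest eigenvalue of $R^2$ is $\xi^2\rho_0^2=3\,\delta x_{min}^2$, as it should be. Hence $A\ge3$ for every $\ell$ at $D=3$. Together with $A\ge A_0-C$, this gives $R^2\ge c_0r^2$.

We shall use the L\"owner--Heinz inequality: if $X_1\ge X_2>0$ as forms, then $X_1^{-\alpha}\le X_2^{-\alpha}$ for $0<\alpha\le1$.

\section{\textsf{Semi-classical estimate as an exact bound}}

Let $\beta'\le2\beta$ and $2<D\le3$. All coefficients of the series (\ref{U}) are then non-negative, so $U\ge0$. It follows that $R^2\ge r^2$, and therefore $R^{-1}\le r^{-1}$.

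For the kinetic term we use the tangent argument of envelope theory \cite{envelope}. Define $q_0$ by $T'(q_0)=1/\bar n$. Since $T$ is a convex function of $q^2$,
\[
\hat{\mathcal H}\ \ge\ T(q_0)+\frac{q^2-q_0^2}{2\bar nq_0}-\frac1r~.
\]
The right-hand side is a Coulomb Hamiltonian of mass $\bar nq_0$, plus a constant. Its level $n$ equals $T(q_0)-q_0/\bar n$. By the min-max principle,
\begin{equation}\label{bound}
E_{n\ell}\ \ge\ \min_{0<q<\pi/2\xi}\left[\frac{\tan^2\xi q}{2\xi^2}-\frac q{\bar n}\right]\ >\ -\frac1{2\bar n^2}~.
\end{equation}
The middle expression is the uncertainty-relation estimate with $r=\bar n/q$. We conclude that \emph{for $\beta'\le2\beta$ the minimum length raises every level, however large $\xi$ is}. Section V shows that the condition $\beta'\le2\beta$ cannot be weakened. Ground-state bounds of a related kind are known for confining potentials in one dimension \cite{PT}.

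\section{\textsf{Smearing of the Coulomb potential}}

In this section and the next, $D=3$. The idea that a minimum length smears the Coulomb potential appears in \cite{MS}, following Welton \cite{Welton}, and underlies the trial form $1/\sqrt{r^2+b^2}$ of \cite{ST}. We now derive the smeared potential from (\ref{A}).

{\bf\textsf{Heat kernel. --}} The operator $A$ is the radial part of $\mathcal A=-\Delta+U(|x|)$ on the ball $|x|<\pi/2$ in $d=2\ell+3$ dimensions, with the Dirichlet condition. By the Feynman--Kac formula \cite{Simon}, the kernel of $e^{-\tau\mathcal A}$ is the free heat kernel multiplied by
\[
\mathcal M_\tau(x,y)=\mathbb E\,\exp\left[-\tau\int_0^1U\!\left(\big|(1-t)x+ty+\sqrt{2\tau}\,\mathsf b_t\big|\right)dt\right].
\]
Here $\mathsf b$ is a standard Brownian bridge, and paths leaving the ball have weight zero. Put $F_\tau=\mathcal M_\tau(0,0)$ and $\kappa_\ell=U(0)=\kappa\,[1+\frac23\ell(\ell+1)]$. We need three bounds, valid for all $\tau>0$:
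\begin{equation}\label{M}
0\le\mathcal M_\tau\le C~,\qquad |F_\tau-1+\kappa_\ell\tau|\le C\tau^2~,\qquad
|\mathcal M_\tau(x,y)-F_\tau|\le C\min(\tau,1)\,\vartheta^{3/2}~,
\end{equation}
the last one for $\vartheta=\max(|x|,|y|)\le1/2$.

The first bound holds for $\tau\le1$ because $U$ is bounded below. For $\tau\ge1$ the kernel of $e^{-\tau\mathcal A}$ is at most $Ce^{-3\tau}$, while the free kernel exceeds $c_0\tau^{-d/2}$ in the ball.

Next let $\tau\le1$ and $\vartheta\le1/2$. Replace $U$ by a smooth, compactly supported radial function that agrees with it on $|x|\le1$, and remove the boundary. This affects only paths with $\sup|\sqrt{2\tau}\,\mathsf b_t|>1/2$, so it changes $\mathcal M_\tau$ by at most $Ce^{-c_0/\tau}$. Since $U=\kappa_\ell+O(|x|^2)$, the second bound follows. The modified $\mathcal M_\tau$ is even under $(x,y)\to(-x,-y)$, and differentiation under the expectation shows that its second derivatives are $O(\tau)$. Therefore
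\begin{equation}\label{M1}
|\mathcal M_\tau(x,y)-F_\tau|\le C\tau\vartheta^2+Ce^{-c_0/\tau}~,\qquad\tau\le1~.
\end{equation}

For the remaining times we use interior elliptic regularity. For large enough $j$, the $C^2$ norm of a function $f$ on $|x|\le1/2$ is at most $C\|\mathcal A^jf\|$. The kernel of $e^{-\tau\mathcal A}$ and its first two derivatives are thus bounded there by $C\|\mathcal A^{2j}e^{-\tau\mathcal A}\|\le C\tau^{-2j}e^{-\tau}$. Dividing by the free kernel and using evenness again gives, for some $J>0$,
\begin{equation}\label{M2}
|\mathcal M_\tau(x,y)-F_\tau|\le C\vartheta^2\tau^{-J}~,\qquad\tau\ge\vartheta^2~.
\end{equation}
The third bound in (\ref{M}) follows from (\ref{M2}) when $\tau^{J+1}\ge\vartheta^{1/2}$. Otherwise it follows from (\ref{M1}), because then $e^{-c_0/\tau}\le C\tau^{3J+4}\le C\tau\vartheta^{3/2}$.

{\bf\textsf{The smeared potential. --}} Define
\begin{equation}\label{v}
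v(x)=\frac1{\sqrt\pi}\int_0^\infty\frac{d\tau}{\sqrt\tau}\,e^{-\tau x^2}F_\tau=\frac1x-\frac{\kappa_\ell}{2x^3}+O(x^{-5})~,\qquad v_\xi(r)=\frac1\xi\,v\!\left(\frac r\xi\right).
\end{equation}
The expansion at large $x$ comes from (\ref{M}). The function $v$ is bounded, since $F_\tau$ decays exponentially.

Let $h^\ell_\tau(\theta,\theta')$ be the heat kernel of $A_0$ on the half-line. Angular averaging shows that the kernel of $e^{-\tau A}$ is $h^\ell_\tau M_\tau$, where $M_\tau$ is a weighted mean of $\mathcal M_\tau$ over $|x|=\theta$, $|y|=\theta'$. In the variable $q$, the kernels of $R^{-1}$, $v_\xi(r)$ and $r^{-1}$ are all of the form $\int d\tau\,(\pi\tau)^{-1/2}h^\ell_\tau(\xi q,\xi q')\,(\cdots)$. The last factor is $M_\tau$, $F_\tau$ and $1$, respectively.

The centrifugal term is positive, so $h_\tau^\ell\le h^0_\tau=(4\pi\tau)^{-1/2}[e^{-(\theta-\theta')^2/4\tau}-e^{-(\theta+\theta')^2/4\tau}]$. With $\mathcal L=\ln[(\theta+\theta')/|\theta-\theta'|]$, and $\theta_>$ the larger argument,
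\[
\int_0^\infty\frac{h^0_\tau\,d\tau}{\sqrt{\pi\tau}}=\frac{\mathcal L}\pi~,\qquad
\int_0^\infty\tau^{3/8}h^0_\tau\,d\tau=C\left[(\theta+\theta')^{7/4}-|\theta-\theta'|^{7/4}\right]\le C'\theta_>^{7/4}\mathcal L~.
\]
For $\theta_>\le1/2$ we combine these integrals with (\ref{M}) and $\min(\tau,1)\le\tau^{7/8}$. For $\theta_>>1/2$ we use only $\mathcal M_\tau\le C$. Writing $\sigma(q)=\min\{1,\xi(1+q)\}$, we obtain for all $q,q'$ the kernel bounds
\begin{equation}\label{ker}
\left|R^{-1}-r^{-1}\right|(q,q')\le C\sigma(q_>)^{7/4}\mathcal L~,\qquad
\left|R^{-1}-v_\xi(r)\right|(q,q')\le C\sigma(q_>)^{13/4}\mathcal L~.
\end{equation}
The kernels of $R^{-1}$ and $r^{-1}$ themselves are at most $C\mathcal L$.

For $\ell=0$, let $\theta,\theta'\to0$ in the eigenfunction expansion of $e^{-\tau A}$. Since $h^0_\tau\simeq\theta\theta'/(2\sqrt\pi\,\tau^{3/2})$, this gives $F_\tau=8\pi^{-1/2}\tau^{3/2}\sum_jw_je^{-\tau\rho_j^2}$. The $s$-wave smeared potential is therefore
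\begin{equation}\label{vs}
v(x)=\frac8\pi\sum_{j=0}^\infty\frac{w_j}{(x^2+\rho_j^2)^2}~.
\end{equation}

\section{\textsf{Minimum-length correction to the hydrogen levels}}

\subsection*{\textsf{Reduction to an expectation value}}

Let $G=(T+k^2/2)^{-1/2}$ and $B=GR^{-1}G$, and let $G_0,B_0$ be the same operators at $\xi=0$. By the Birman--Schwinger principle \cite{RS}, $E_{n\ell}=-k^2/2$ exactly when the $(n-\ell)$-th largest eigenvalue $\mu(k)$ of $B$ equals one.

For $B_0$ this eigenvalue is simple and equals $1/\zeta$, where $\zeta=nk$. Its eigenvector is $\phi=u/G_0$, with $u$ the normalized Coulomb state for charge $\zeta$. Thus $r^{-1}u=G_0^{-2}u/\zeta$ and $\|\phi\|^2=k^2$. The explicit momentum-space wave functions satisfy $|u(q)|\le Cq(1+q)^{-4}$. All estimates below are uniform for $\zeta$ near $1$.

Write $G=G_0(1-\chi)$, with $\chi=1$ for $q\ge\pi/2\xi$. Expanding $T$ for $\xi q\le1$, and using $\chi\le1$ elsewhere, we get
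\begin{equation}\label{chi}
0\le\chi\le C\sigma^2~,\qquad \left|2\chi G_0^{-2}-\tfrac13\xi^2q^4\right|\le C\xi^2(1+q)^4\sigma^2~.
\end{equation}
We also need two integrals:
\begin{equation}\label{int}
\int_0^\infty\mathcal L\,\sigma(q_>)^\alpha|u(q')|\,dq'\le\frac{C\sigma(q)^\alpha}{1+q}\quad(0\le\alpha<3)~,\qquad
\int_0^\infty\frac{\sigma^\alpha\,dq}{(1+q)^4}=O(\xi^3)\quad(\alpha>3)~.
\end{equation}
For the first, use $\sigma(q_>)\le\sigma(q)\max\{1,(1+q')/(1+q)\}$ and split the integral at $q'=q/2$ and $q'=2q$. On the two outer pieces $\mathcal L\le Cq_</q_>$, and on the middle piece $\int\mathcal L\,dq'\le Cq$. For the second, split at $q=1/\xi$. Together they show that
\begin{equation}\label{int2}
\iint|u(q)u(q')|\,\mathcal L\,\sigma(q_>)^\alpha\,dq\,dq'=O(\xi^3)\qquad(\alpha>3)~.
\end{equation}

By (\ref{ker}) and (\ref{chi}), the kernel of $\delta B=B-B_0$ is at most $C\sigma(q_>)^{7/4}\mathcal L/[(1+q)(1+q')]$. Dominated convergence gives $\delta B\to0$ in the Hilbert--Schmidt norm, and (\ref{int}) gives $\|\delta B\,\phi\|^2=O(\xi^3)$. For a simple isolated eigenvalue, the error of first-order perturbation theory is $O(\|\delta B\,\phi\|^2)$, by the Kato--Temple inequality \cite{RS}. Hence
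\[
\mu=\frac1\zeta+\frac{\langle\phi|\delta B|\phi\rangle}{k^2}+O(\xi^3)~.
\]
Now expand $\langle\phi|B|\phi\rangle=\langle(1-\chi)u|R^{-1}|(1-\chi)u\rangle$. The terms containing $\chi$ twice, or $\chi$ together with $R^{-1}-r^{-1}$, are $O(\xi^3)$ by (\ref{int2}). So is the error made in replacing $R^{-1}$ by $v_\xi$. Using (\ref{chi}) for the term that remains,
\[
\langle\phi|\delta B|\phi\rangle=\langle u|v_\xi-r^{-1}|u\rangle-\frac{\xi^2}{3\zeta}\langle u|q^4|u\rangle+O(\xi^3)~.
\]
Rescaling to unit charge, this reads $\mu=\zeta^{-1}[1-n^2S(\zeta\xi)]+O(\xi^3)$. Here
\[
S(\xi)=\left\langle\frac1r-v_\xi(r)\right\rangle+\frac{\xi^2}3\langle q^4\rangle~,\qquad
\langle q^4\rangle=\frac4{n^3(\ell+\frac12)}-\frac3{n^4}~,
\]
with averages in the ordinary hydrogen state. We show below that $S$ is a linear combination of $\xi^2$ and $\xi^2\ln\xi$, up to $O(\xi^3)$. Solving $\mu=1$ then gives $\zeta=1-n^2S(\xi)+O(\xi^3)$, that is,
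\begin{equation}\label{red}
\delta E_{n\ell}=S(\xi)+O(\xi^3)~.
\end{equation}

For $\ell\ge1$, Eq.~(\ref{v}) implies $|1/x-v(x)-\kappa_\ell/2x^3|\le Cx^{-4}$ for all $x>0$, and $\langle r^{-4}\rangle$ is finite. With $\langle r^{-3}\rangle=[n^3\ell(\ell+\frac12)(\ell+1)]^{-1}$ we find
\begin{equation}\label{lshift}
\delta E_{n\ell}=\frac{\xi^2}{n^3}\,I_{n\ell}+O(\xi^3)~,\qquad
I_{n\ell}=\frac{\kappa}{\ell(\ell+1)(2\ell+1)}+\frac{1+\eta}{\ell+\frac12}-\frac1n~.
\end{equation}
This is the formula of \cite{BChMT,ST}, now with a proved remainder.

\subsection*{\textsf{The $s$-levels}}

The squared radial function is $4\varrho(r)/n^3$, where $\varrho=e^{-y}[L^1_{n-1}(y)/n]^2$, $y=2r/n$ and $\varrho(0)=1$. With $\Theta$ the step function, define
\begin{equation}\label{cdef}
c(\eta)=\int_0^\infty\left[x-x^2v(x)-\frac{\kappa}{2x}\,\Theta(x-1)\right]dx~.
\end{equation}
The integrand is $O(x^{-3})$ at infinity, and $|\varrho(\xi x)-1|\le C\xi x$. Consequently
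\[
\left\langle\frac1r-v_\xi\right\rangle=\frac{4\xi^2}{n^3}\left[c(\eta)+\frac\kappa2\int_\xi^\infty\varrho(r)\,\frac{dr}r+O(\xi)\right].
\]
To evaluate the last integral, expand $L^1_{n-1}$ in the polynomials $L_j^{z-1}$ and use their orthogonality:
\[
\int_0^\infty y^{z-1}\varrho\,dy=\frac1{n^2}\sum_{j=0}^{n-1}\left[\frac{(2-z)_{n-1-j}}{(n-1-j)!}\right]^2\frac{\Gamma(j+z)}{j!}
=\frac1z-\gamma-H_n+\frac{n+1}{2n}+O(z)~.
\]
Here $\gamma$ is Euler's constant and $H_n=\sum_{j=1}^n1/j$. A lower cutoff $y=2\xi/n$ replaces the pole by $\ln(n/2\xi)$, up to $O(\xi)$. Equation (\ref{red}) becomes
\begin{equation}\label{sshift}
\boxed{\;\delta E_{n0}=\frac{\xi^2}{n^3}\left\{2\kappa\left[\ln\frac n{2\xi}-\gamma-H_n+\frac{n+1}{2n}\right]+\frac83-\frac1n+4c(\eta)\right\}+O(\xi^3)\;}
\end{equation}

It remains to compute $c(\eta)$. For $2<{\rm Re}\,z<3$, Eq.~(\ref{vs}) gives
\begin{equation}\label{mellin}
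\int_0^\infty x^{2-z}v(x)\,dx=\frac{2(1-z)}{\cos(\pi z/2)}\sum_jw_j\rho_j^{-1-z}~.
\end{equation}
We continue both sides to $z=0$. Splitting the integral at $x=1$ and comparing with (\ref{cdef}), the left side becomes $-\kappa/2z-c(\eta)+O(z)$. On the right, Stirling's series gives $w_j=N_j^2-\eta(\eta+1)/2+O(N_j^{-2})$, so that
\[
w_j\rho_j^{-1-z}=N_j^{1-z}+\tfrac12\left[z(1-\eta)^2-\kappa\right]N_j^{-1-z}+O(N_j^{-3-z})~.
\]
The first two terms sum to Hurwitz zeta functions. With $\psi=\Gamma'/\Gamma$, up to $O(z)$,
\[
\sum_jN_j^{1-z}=-\frac16-\frac\eta2-\frac{\eta^2}4~,\qquad
\sum_jN_j^{-1-z}=\frac12\left[\frac1z-\ln2-\psi\!\left(1+\frac\eta2\right)\right].
\]
The poles on the two sides of (\ref{mellin}) agree, and the finite parts give
\begin{equation}\label{cexact}
\boxed{\;c(\eta)=\frac13+\frac\eta2-\frac\kappa2\left[\ln2+\psi\!\left(1+\frac\eta2\right)\right]-2\sum_{j=0}^\infty\left(\frac{w_j}{\rho_j}-N_j+\frac{\kappa}{2N_j}\right)\;}
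\end{equation}
The terms of the series are given by (\ref{data}) and decrease as $j^{-3}$. The result holds for all $0\le\eta\le1$.

{\bf\textsf{The case $\beta'=0$. --}} Here $\rho_j=N_j$ and $w_j=N_j^2-1$, so every term of the series vanishes. Then $c(1)=\gamma+\ln2-7/6$, and
\begin{equation}\label{kmm}
\delta E_{n0}=\frac{\xi^2}{n^3}\left[4\ln\frac n\xi-4H_n+\frac1n\right]+O(\xi^3)~.
\end{equation}

{\bf\textsf{The case $\beta'=2\beta$. --}} Here $\kappa=0$ and the logarithm is absent. Since $U\ge0$ and paths leave the ball with positive probability, $F_\tau<1$. Thus $v(x)<1/x$, and (\ref{cdef}) proves that
\begin{equation}\label{cpos}
c(1/3)>0~.
\end{equation}
The series in (\ref{cexact}) begins $0.00775+0.00130+0.00043$. Its later terms approach $1/(9N_j^3)$ and add about $0.0005$. Hence $c(1/3)\simeq0.480$ and $\delta E_{10}\simeq3.59\,\xi^2$.

\subsection*{\textsf{Comparison with earlier results}}

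The $s$-level formula of \cite{Brau}, which is also used in \cite{MS}, is Eq.~(\ref{sshift}) with $\kappa=0$ and $c=0$. It gives $\delta E_{10}=5\xi^2/3$. By (\ref{cpos}), it misses a term of the very order it retains. As anticipated in \cite{BChMT}, truncating the algebra fails at $r\sim\xi$, and that region contributes at order $\xi^2$.

The $1s$ and $2s$ results of \cite{ST} have the form (\ref{sshift}), with $4c$ replaced by $\kappa[\ln(4/\kappa)-1/3]$. This equals $0$ at $\eta=1/3$ and $0.720$ at $\eta=1$, whereas the exact values are $1.92$ and $0.415$. The constant cancels in the combination $8\,\delta E_{20}-\delta E_{10}$, for which we confirm \cite{Stetsko}. References \cite{AY,BF} represent $R$ by a first-order differential operator. Their shifts, negative of order $\xi^2$ and positive of order $\xi$ respectively, are not those of the Hamiltonian (\ref{H}).

The numerical work of \cite{BChMT} provides an independent check. There a $1s$ shift of $0.106$~MHz corresponds to $(\beta+\beta')^{-1/2}=1.75$~GeV at $\eta=1/3$ and $6.87$~GeV at $\eta=1$. Equation (\ref{sshift}), with no fitted constant, gives $1.76$~GeV and $6.87$~GeV. The truncated algebra gives $1.20$~GeV at $\eta=1/3$.

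\section{\textsf{Hydrogen atom with both effects included}}

Following \cite{MS}, we give the level $n$ the dimension $D=3-\varepsilon$, with $\varepsilon$ taken from (\ref{eps}) at $l=a_n$. We consider the Coulomb potential used there, and also the potential required by Gauss's law:
\[
V_C=-\frac1R~,\qquad V_G=-\frac{(R/r_0)^\varepsilon}{(1-\varepsilon)R}~,\qquad\delta x_{min}\le r_0\le1~.
\]
Here $r_0$ is the distance at which the force takes its three-dimensional value.

\subsection*{\textsf{Additivity of the two shifts}}

Because the minimum length is a singular perturbation, it has to be shown that the two shifts add. Both potentials belong to the family $-gR^{\nu-1}$. Collect the parameters in $\lambda=(\varepsilon,\nu,g-1)$, and let $B=g\,GR^{\nu-1}G$. We use
\begin{equation}\label{frac}
R^{\nu-1}=\frac2\pi\cos\frac{\pi\nu}2\int_0^\infty\frac{t^\nu\,dt}{R^2+t^2}~.
\end{equation}

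First, $B$ is analytic and bounded, uniformly in $\xi$, in a fixed complex neighbourhood of $k=1/n$, $\lambda=0$. To see this, denote $R$ at $D=3$ by $R_3$. At $D=3$ we have $A\ge-c_0\partial_\theta^2$, so Hardy's inequality at the two end points gives $A\ge(\theta^{-2}+\sec^2\theta)/C$. By (\ref{A}), $R^2-R_3^2$ is then a polynomial in $\varepsilon$ whose form is bounded by $C|\varepsilon|R_3^2$. Insert the Neumann series for the resolvent into (\ref{frac}). The Cauchy--Schwarz inequality gives
\[
|\langle f|R^{\nu-1}|f'\rangle|\le C\,\|R_3^{-\alpha/2}f\|\,\|R_3^{-\alpha/2}f'\|~,\qquad\alpha=1-{\rm Re}\,\nu~.
\]
Hardy's inequality also gives $R_3^2\ge c_0/q^2$, and hence $R_3^{-\alpha}\le Cq^\alpha$. Since $|G|\le C/(1+q)$, the bound on $B$ follows.

Second, for real $k$ and $\lambda$ in that neighbourhood, $B$ converges in norm to $B_0=g\,G_0r^{\nu-1}G_0$ as $\xi\to0$. Indeed, the form of $R^2$ converges to that of $r^2$ on the core $C_c^\infty(0,\infty)$, and $R^2\ge r^2-C\xi^2$. The variational formula
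\[
\langle f|(R^2+t^2)^{-1}|f\rangle=\sup_u\left[2\,{\rm Re}\langle f|u\rangle-\langle u|R^2+t^2|u\rangle\right]
\]
then shows that the resolvents converge weakly. The inequality $R^2\ge c_0r^2$ persists for small $\varepsilon$, so dominated convergence in (\ref{frac}) gives $g\,G_0R^{\nu-1}G_0\to B_0$ weakly. These operators lie between $0$ and $CB_0$. They can therefore be written as $B_0^{1/2}X_\xi B_0^{1/2}$, with $X_\xi$ uniformly bounded and weakly convergent. As $B_0$ is compact, the convergence is in norm. The factors $1-\chi$ tend strongly to one and do not affect this.

By Vitali's theorem, $B$ converges together with its derivatives in $k$ and $\lambda$. The same holds for the simple eigenvalue $\mu$. It also holds for the root $k(\lambda)$ of $\mu=1$, because $\partial_k\mu=-n\ne0$ at the undeformed point. Hence
\[
E_{n\ell}(\xi,\lambda)=E_{n\ell}(\xi,0)+\lambda\cdot\nabla_\lambda E_{n\ell}(0,0)+o(|\lambda|)\qquad\text{as }\xi,\lambda\to0~.
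\]

The gradient is that of the ordinary Coulomb problem:
\[
\partial_\varepsilon E=-\frac1{2n^3}~,\qquad\partial_gE=-\frac1{n^2}~,\qquad
\partial_\nu E=-\left\langle\frac{\ln r}r\right\rangle=-\frac{\ln(n/2)+\psi(n+\ell+1)}{n^2}~.
\]
The last average follows by differentiating the Laguerre norm with respect to its upper index. The total shift is therefore (\ref{lshift}) or (\ref{sshift}), plus $\Delta\,[1+o(1)]$, where
\begin{equation}\label{dim}
\Delta_C=-\frac\varepsilon{2n^3}~,\qquad
\Delta_G=-\frac\varepsilon{n^2}\left[\frac1{2n}+1+\psi(n+\ell+1)+\ln\frac n{2r_0}\right].
\end{equation}
Here $\Delta_C$ is the shift found in \cite{MS}, and $\Delta_G$ reproduces the $2s$--$2p$ splitting $\varepsilon E_R/6$ of \cite{SM}. Both are negative. Inserting (\ref{eps}),
\begin{equation}\label{size}
\Delta_C=-\frac{(1+2\eta)\,\xi^2}{2n^7\ln(a_n/\delta x_{min})}~,\qquad
|\Delta_G|\le\frac{(1+2\eta)\,\xi^2}{n^6}\,[1+o(1)]~.
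\end{equation}
The last bound is attained at $r_0=\delta x_{min}$. In that case the change of the Coulomb law exceeds $\Delta_C$ by a large logarithm.

\subsection*{\textsf{Sign of the total correction}}

Fix $n,\ell,\eta$ and let $\xi$ be sufficiently small.

{\bf\textsf{Coulomb potential. --}} By (\ref{size}), $\Delta_C$ is much smaller than $\xi^2$ and much larger than $\xi^3$. For $\ell\ge1$ the coefficient $I_{n\ell}$ increases strictly with $\eta$ and with $n$. At $\eta=0$, $n=\ell+1$ it equals $(\ell-1)/[\ell(\ell+1)(2\ell+1)]$. It is thus positive except for the $2p$ level at $\eta=0$, where it vanishes and $\Delta_C$ dominates. For $\ell=0$ the logarithm in (\ref{sshift}) fixes the sign when $\kappa\ne0$, and (\ref{cpos}) does so when $\kappa=0$. The sign of the total shift is therefore
\begin{center}
\begin{tabular}{l|cc}
 & $\ \beta'\le2\beta\ $ & $\beta'>2\beta$\\ \hline
$\ell=0\ $ & $+$ & $-$\\
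$\ell\ge1\ $ & $+$ & $+$, except $-$ for $2p$ at $\beta=0$
\end{tabular}
\end{center}

{\bf\textsf{Gauss-law potential. --}} For $s$-levels with $\kappa\ne0$ the logarithm still dominates. For $\kappa=0$, Eqs.~(\ref{sshift}) and (\ref{size}) give
\[
\frac{n^3}{\xi^2}\,\delta E_{n0}\ \ge\ \frac83-\frac1n-\frac5{3n^3}+4c(1/3)+o(1)\ \ge\ 4c(1/3)+o(1)~.
\]
For $\ell\ge1$ and $\kappa\ge0$ we have $n\ge2$, and
\[
I_{n\ell}\ge\frac{1+\eta}{n-\frac12}-\frac1n>\frac\eta n+\frac{1+\eta}{2n^2}>\frac{1+2\eta}{n^3}~.
\]
Hence, for every admissible $r_0$, \emph{each level is raised if $\beta'\le2\beta$, and each $s$-level is lowered if $\beta'>2\beta$}.

The contact term is essential here. For the ground state with $\beta'=2\beta$ and $r_0=\delta x_{min}$, the shift $\Delta_G\simeq-5\xi^2/3$ cancels the result of the truncated algebra exactly. The entire leading correction is then $4c(1/3)\,\xi^2$.

{\bf\textsf{Finite minimum length. --}} It was stressed in \cite{MS} that the logarithm is not large when QG effects become appreciable. For $V_C$ and $\beta'\le2\beta$, that regime is covered by the bound (\ref{bound}).

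Put $x=\delta x_{min}/a_n$ and $e=\varepsilon/(2n-\varepsilon)$, and choose any $0<b\le n^2x^2/9$. Since $\xi^2\ge\delta x_{min}^2/3$, we have $b\le\xi^2/3n^2$. In (\ref{bound}) use $T\ge q^2/2+\xi^2q^4/3$, set $q=(1+t)/n$, and use $(1+t)^4\ge1+4t$. For $e\le b$ this gives
\[
n^2\,\delta E_{n\ell}\ \ge\ \min_t\left[\frac{t^2}2+(4b-e)\,t+b-e\right]\ \ge\ b(1-8b)-e~.
\]
For $n\ge2$ and $x\le1/3$, take $b=4x^2/9$. Then $e<0.24\,x^2$ and $b(1-8b)>0.26\,x^2$. For $n=1$ and $x\le1/100$, take $b=x^2/9$. Then $e<0.109\,x^2$ and $b(1-8b)>0.111\,x^2$. Thus, with no expansion in $\xi$, \emph{the total shift is positive for every level with $n\ge2$ and $a_n\ge3\,\delta x_{min}$, and for the ground state if $a\ge100\,\delta x_{min}$}.

\section{\textsf{Harmonic oscillator}}

We now set $\hbar=m=\omega=1$. The Hamiltonian $\frac12\xi^2(A+\xi^{-4}\tan^2\theta)$ is of P\"oschl--Teller type for any real $D>2$. Its levels, with $n-\ell=0,2,4,\dots$, are \cite{ChMOT}
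\[
E_{n\ell}=\left(n+\frac D2\right)\sqrt{1+\beta^2L^2+\frac{(D\beta+\beta')^2}4}
+\frac\beta2\left[\left(n+\frac D2\right)^2+L^2+\frac{D^2}4\right]
+\frac{\beta'}2\left[n(n+D)-L^2+\frac D2\right].
\]
The square root is at least one, and $L^2\le n(n+D)$. For $D\le3$ it follows that
\[
E_{n\ell}-\left(n+\frac32\right)\ \ge\ \frac{D(D\beta+\beta')}4-\frac\varepsilon2\ \ge\ \frac{D^2}{12}\,\delta x_{min}^2-\frac\varepsilon2~.
\]
As in \cite{MS}, we evaluate (\ref{eps}) at the classical radius $r_n=\sqrt{2n+3}$. Suppose that $x=\delta x_{min}/r_n\le1/2$. Then $\varepsilon\le x^2/\ln2$, $D>2.6$ and $\delta x_{min}^2\ge3x^2$, so that
\begin{equation}\label{osc}
E_{n\ell}-\left(n+\frac32\right)>0.9\left(\frac{\delta x_{min}}{r_n}\right)^2.
\end{equation}
\emph{The total correction to the oscillator is positive for all $\beta,\beta'\ge0$ whenever $r_n\ge2\,\delta x_{min}$.}

\section{\textsf{Concluding remarks}}

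Equations (\ref{lshift}), (\ref{sshift}) and (\ref{cexact}) give the minimum-length hydrogen spectrum with an error $O(\xi^3)$ and no undetermined constant. The $s$-levels are sensitive to the whole spectrum of the distance operator through $c(\eta)$. This is why a first-order truncation of the algebra does not reproduce them, even at $\beta'=2\beta$ where it yields a finite answer.

With dimension reduction included, the sign of the total correction is governed by $2\beta-\beta'$. For the two most widely used algebras, $\beta'=0$ and $\beta'=2\beta$, each hydrogen level moves up at small $\xi$, with or without the Gauss-law modification. For the Snyder algebra $\beta=0$, the $s$-levels move down. The oscillator levels move up in all of these cases.

These statements concern the non-relativistic Hamiltonian with the positive distance operator of section II. The expansions hold at fixed quantum numbers. We have taken the law (\ref{eps}), and the assignment of one dimension to each level, from \cite{MS} as assumptions of the model. A dimension that varies from point to point inside the atom would define a different problem, which is not treated here. The results of sections III--V do not depend on these assumptions, and Eq.~(\ref{dim}) applies to any other law for which $\varepsilon\,(1+|\ln r_0|)\to0$.

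\end{document}
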